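\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\kb}{\overline{k}}
\newcommand{\etbr}{\textup{\'et},\br}

\title{Insufficiency of the Brauer--Manin obstruction for word equations in $\SL_2$ over number fields}
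\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a group word $w$ and a matrix $g\in\SL_2(k)$ over a number field $k$, the solutions of the equation $w=g$ form an affine $k$-variety $X_{w,g}$. We ask: (i) whether the Brauer--Manin obstruction is the only obstruction to the Hasse principle for $X_{w,g}$; (ii) whether it is the only one for the smooth projective compactifications of $X_{w,g}$. We answer (i) negatively over every number field, and (ii) negatively over every number field not containing $\sqrt{-3}$, in particular over $\Q$. Our examples are smooth and geometrically integral, and even their \'etale Brauer--Manin sets are nonempty.
\end{abstract}

\section{Introduction}

Let $k$ be a number field, let $w$ be an element of the free group on $d$ letters, and let $g\in\SL_2(k)$. The \textit{word variety} $X_{w,g}$ is the fibre over $g$ of the word map $w\colon\SL_2^d\to\SL_2$. Its rational points are the solutions in $\SL_2(k)$ of the single equation
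\[w(y_1,\dots,y_d)=g,\]
in which $g$ is the only constant. By a theorem of Borel \cite{Bo}, the word map is dominant when $w\neq1$. The study of such equations by the methods of arithmetic geometry is the subject of the surveys of Bandman, Garion and Kunyavski\u{\i} \cite{BGK} and of Gordeev, Kunyavski\u{\i} and Plotkin \cite{GKP}. Over a number field, the basic question is whether word varieties satisfy the Hasse principle, and if not, whether the Brauer--Manin obstruction accounts for every failure. To our knowledge, this question goes back to \cite{BGK}.

The best understood word is the commutator. Thompson \cite{Th} proved that every $g\neq-1$ is a commutator in $\SL_2(k)$, and that $-1$ is one exactly when it is a sum of two squares in $k$. So the Hasse principle holds for this word. Ghosh, Meiri and Sarnak \cite{GMS} found failures of its analogue over rings of $S$-integers, coming from reciprocity on Markoff surfaces, and Wu \cite{Wu} found failures of a congruence version for surface groups.

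For general varieties, the Brauer--Manin obstruction was shown to be insufficient by Skorobogatov \cite{Sk}, and the finer \'etale Brauer--Manin obstruction by Poonen \cite{Po}; see also \cite{HS} and \cite{CPS}. These constructions rely on the freedom to choose the coefficients of several equations, whereas a word variety is determined by one word and one conjugacy class. We show that this is nevertheless enough.

\begin{thm}[Theorem \ref{main}(a)]\label{introA}
Let $k$ be a number field. There exist a word $w$ and a matrix $g\in\SL_2(k)$ such that $X=X_{w,g}$ is smooth and geometrically integral, and
\[X(k)=\emptyset,\qquad X(\A_k)^{\etbr}\neq\emptyset.\]
Infinitely many conjugacy classes of matrices $g$ occur.
\end{thm}

Here the obstruction uses all finite \'etale covers of the affine variety $X$ and their full Brauer groups. In particular, the equation $w=g$ is solvable in every $\SL_2(k_v)$ and $X(\A_k)^{\br}\neq\emptyset$.

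An affine variety can lack rational points merely because they all lie at infinity, and so the question is usually posed for a smooth projective compactification. Theorem \ref{introA} does not settle this version. For that, one has to exclude solutions with entries in the field $k((\tau))$, having poles of arbitrary order.

\begin{thm}[Theorem \ref{main}(b)]\label{introB}
Suppose that $\sqrt{-3}\notin k$; for example, suppose that $k$ has a real place. Then $w$ and $g$ can be chosen in Theorem \ref{introA} so that every smooth projective compactification $X^c$ of $X$ satisfies
\[X^c(k)=\emptyset,\qquad X^c(\A_k)^{\etbr}\neq\emptyset.\]
\end{thm}

The proofs have three steps.
\begin{itemize}
\item In \S\ref{curves} we construct a word $W(a,b)$ whose trace depends only on $\tr a$ and $\tr[a,b]$. Its level curves have finitely many rational points, and none at infinity.
\item In \S\ref{nesting} we substitute $W$ into itself repeatedly. This produces an equation which has no solution over $k$, and none over $k((\tau))$ if $\sqrt{-3}\notin k$, but which is solvable wherever certain relations hold.
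\item In \S\ref{examples} we make the equation smooth and irreducible. The relations hold along a $2$-connected union of hyperplanes with points everywhere locally, and this supplies unobstructed adelic points.
\end{itemize}
The idea of obtaining such adelic points from a singular union of linear spaces is due to Harpaz and Skorobogatov \cite{HS}, who used unions of lines. The study of points at infinity through representations over a valued field goes back to Culler and Shalen \cite{CS}. In \S\ref{limits}, we describe the cases that our method leaves open.

\section{Notation and preliminaries}

We fix the following notation.
\begin{itemize}
\item $k$ is a number field with algebraic closure $\kb$, completions $k_v$ and ring of ad\`eles $\A_k$
\item $K=k((\tau))$, with valuation $\ord$ and valuation ring $\Oh=k[[\tau]]$; an element of $K$ \textit{reduces into} a set $\Theta\subseteq k$ if it lies in $\Oh$ and its residue lies in $\Theta$
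\item $[a,b]=aba^{-1}b^{-1}$, and a matrix in $\SL_2$ is \textit{central} if it equals $\pm1$
\item a \textit{torsion trace} is a number $\zeta+\zeta^{-1}$ with $\zeta\in\kb$ a root of unity; its \textit{order} is the order of $\zeta$
\item $\Lambda$ is the finite set of torsion traces lying in $k$, and $M$ is the least common multiple of their orders, so $12\mid M$
\item $\Sigma\subseteq\Lambda$ consists of the elements whose order is divisible by $3$, so $-1\in\Sigma$ and $0,\pm2\notin\Sigma$
\item $T_j,S_j,D_j$ are the integer polynomials whose values at $\lambda+\lambda^{-1}$ are respectively
\[\lambda^j+\lambda^{-j},\qquad\frac{\lambda^j-\lambda^{-j}}{\lambda-\lambda^{-1}},\qquad\frac{\lambda^{j+1}+\lambda^{-j}}{\lambda+1}\]
\item $g_0\in\SL_2(\Q)$ is a fixed matrix of order $3$
\end{itemize}

We call a positive integer $N$ \textit{admissible} if $N\equiv1\pmod 3$ and $N$ is divisible by the prime-to-$3$ part of $M$. For such $N$ we have
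\begin{equation}\label{admissible}
g_0^N=g_0,\qquad T_N(\Sigma)\subseteq\Sigma,\qquad T_N(\Lambda\setminus\Sigma)=\{2\}.
\end{equation}

For a smooth $k$-variety $X$, the set $X(\A_k)^{\br}$ consists of the adelic points orthogonal to $\br X=\Ho^2_{\textup{\'et}}(X,\mathbb G_m)$. An adelic point lies in $X(\A_k)^{\etbr}$ if, for every torsor $X'\to X$ under a finite $k$-group $\Gamma$, it lifts to $X''(\A_k)^{\br}$ for some twist $X''$ of $X'$ by a class in $\Ho^1(k,\Gamma)$ (see \cite{Po}). Both sets contain $X(k)$, and both are functorial in $X$.

\begin{lem}\label{commutator}
For $a=\diag(\lambda,\lambda^{-1})$ and $b=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL_2$, we have
\begin{equation}\label{betagamma}
\tr[a,b]=2-\beta\gamma\,\bigl((\tr a)^2-4\bigr).
\end{equation}
For arbitrary $a,b\in\SL_2$, we have
\begin{equation}\label{powercomm}
\tr[a^j,b]-2=S_j(\tr a)^2\,(\tr[a,b]-2).
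\end{equation}
If $a\in\SL_2(\kb)$ is not central, the function $b\mapsto\tr[a,b]$ maps $\SL_2(\kb)$ onto $\kb$.
\end{lem}
\begin{proof}
Formula (\ref{betagamma}) is a direct computation. It gives (\ref{powercomm}) for diagonalizable $a$, hence for all $a$ by density. It also gives the last statement when $\tr a\neq\pm2$. For $a=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have $\tr[a,b]=2+\gamma^2$.
\end{proof}

\begin{lem}\label{height}
Let $k'\subseteq\kb$ be a number field and let $\Theta\subseteq\kb$ be finite. For all sufficiently large $N$, every $y\in k'$ with $T_N(y)\in\Theta$ is a torsion trace.
\end{lem}
\begin{proof}
Write $y=\lambda+\lambda^{-1}$. Then $\lambda^N$ lies in a fixed finite set, so the logarithmic Weil height of $\lambda$ is $O(1/N)$. The degree of $\lambda$ is at most $2[k':\Q]$. By the theorems of Northcott and Kronecker, $\lambda$ is a root of unity once $N$ is large.
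\end{proof}

\begin{lem}\label{law}
Let $L(u,u')=\bigl[[A,B],[A,B^{-1}]\bigr]$, where $A=u^{120}$ and $B=u'^{120}$. If $u,u'\in\SL_2(\kb)$ satisfy $L(u,u')\neq1$, then they generate a Zariski dense subgroup. For $u_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $u_0'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, the matrix $L(u_0,u_0')$ is not central.
\end{lem}
\begin{proof}
A proper algebraic subgroup of $\SL_2$ over $\kb$ lies in a Borel subgroup, or lies in the normalizer of a torus, or is finite of exponent dividing $120$. In the first case it is metabelian, and in the other two cases $A$ and $B$ commute. This proves the first statement. The matrices $u_0^{120}$ and $u_0'^{120}$ freely generate a free group, by the ping-pong lemma. In this group $[A,B]$ and $[A,B^{-1}]$ do not commute, so $L(u_0,u_0')$ has infinite order.
\end{proof}

We will also use the following classical results.

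\begin{thm}\label{classical}
\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Faltings \cite{Fa})} A geometrically integral $k$-curve of geometric genus at least $2$ has finitely many $k$-points.
\item \textup{(Hilbert, see \cite[Chapter 3]{Se})} Let $V$ be a $k$-rational affine variety. If a monic polynomial over $k[V]$ has no root in $k(V)$, then the points of $V(k)$ at which its specialization has no root in $k$ are Zariski dense.
\item \textup{(Bertini--Krull, see \cite[\S3.3]{Sch})} If a nonconstant $P\in\kb[x,z]$ is not of the form $Q(P_0(x,z))$ with $Q$ a polynomial of degree at least $2$ and $P_0\in\kb[x,z]$, then $P-t$ is irreducible for all but finitely many $t\in\kb$.
\end{enumerate}
\end{thm}

\section{Trace curves without rational points at infinity}\label{curves}

\begin{df}
For integers $n,m\geq1$, and with $c=bab^{-1}$, we set
\begin{align*}
W(a,b)&=(ac)^n(ac^{-1})^m,\\
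P(x,z)&=D_n(x^2-z)D_m(z)+D_{n-1}(x^2-z)D_{m-1}(z).
\end{align*}
We denote by $C_t$ the affine plane curve $P(x,z)=t$.
\end{df}

We have $D_{-1}=D_0=1$ and $D_{j+1}(y)=yD_j(y)-D_{j-1}(y)$. For $j\geq0$, the polynomial $D_j$ is monic of degree $j$. Its roots are simple, and they are the numbers $-(\zeta+\zeta^{-1})$ with $\zeta^{2j+1}=1$ and $\zeta\neq1$. As a polynomial in $z$, the polynomial $P$ has degree $n+m$ and leading coefficient $(-1)^n$.

\begin{lem}\label{trace}
We have $\tr W(a,b)=P(\tr a,\tr[a,b])$.
\end{lem}
\begin{proof}
Put $A=ac$, $B=ac^{-1}=[a,b]$, $x=\tr a$, $z_1=\tr A$ and $z_2=\tr B$. We use the identity $\tr(UV)+\tr(UV^{-1})=\tr U\tr V$. It gives $z_1+z_2=x^2$, and since $AB^{-1}=ac^2a^{-1}$, it also gives
\[\tr(AB)=z_1z_2-(x^2-2)=\tfrac12z_1z_2+\tfrac12(z_1-2)(z_2-2).\]
We have $A^n=\frac12T_n(z_1)+S_n(z_1)(A-\frac12z_1)$, and similarly for $B^m$. Hence
\[2\tr(A^nB^m)=T_n(z_1)T_m(z_2)+(z_1-2)S_n(z_1)\cdot(z_2-2)S_m(z_2).\]
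It remains to substitute $T_j=D_j+D_{j-1}$ and $(y-2)S_j(y)=D_j(y)-D_{j-1}(y)$.
\end{proof}

\begin{lem}\label{choice}
There exist $n,m\geq5[k:\Q]$ such that $n\equiv2\pmod3$, the numbers $2n+1$ and $2m+1$ are prime, and $P(2,z)\notin\Sigma$ for all $z\in k$.
\end{lem}
\begin{proof}
Choose $n$ by Dirichlet's theorem. The same theorem gives infinitely many multiples $m$ of $M$ with $2m+1$ prime. So it suffices to show that the last condition holds for all but finitely many positive multiples $m$ of $M$.

Suppose that $z\in k$ and $P(2,z)\in\Sigma$. Then $z$ is an algebraic integer. For complex $y$ with $|y|\geq3$, induction gives $|D_j(y)|\geq2|D_{j-1}(y)|\geq2$ for all $j\geq1$. Hence $|P(2,y)|\geq3$ whenever $|y|\geq7$. All conjugates of elements of $\Sigma$ lie in the real interval $(-2,2)$, so all conjugates of $z$ have absolute value less than $7$. Thus $z$ belongs to a finite set independent of $m$.

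Fix $z$ in this set and $t\in\Sigma$, and consider the sequence
\[e_j=D_n(4-z)D_j(z)+D_{n-1}(4-z)D_{j-1}(z),\qquad j\geq0.\]
It satisfies $e_{j+1}=ze_j-e_{j-1}$. We have to show that $e_j=t$ for only finitely many multiples $j$ of $M$. Write $z=\lambda+\lambda^{-1}$. If $z\notin\Lambda$, then $\lambda$ is not a root of unity and $e_j=\alpha\lambda^j+\beta\lambda^{-j}$ for constants $\alpha,\beta$. As $t\neq0$, there are at most two solutions $j$. If $z\in\Lambda$, then $\lambda^M=1$, so $e_j$ is an affine function of $j$ on the multiples of $M$. In any complex embedding $4-z$ is real and at least $2$, so $e_0=T_n(4-z)\geq2>t$. Hence there is at most one solution.
\end{proof}

From now on we fix $n$ and $m$ as in Lemma \ref{choice}. Every root of $D_nD_m$ then has degree at least $5$ over $k$. Since $W(a,1)=a^{2n}$ and $2n\equiv1\pmod3$, we have
\begin{equation}\label{fixed}
W(g_0,1)=g_0.
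\end{equation}

\begin{lem}\label{curve}
\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x,z\in K$ and $P(x,z)\in\Oh$, then $x,z\in\Oh$.
\item The set $C_t(k)$ is finite for every $t\in k$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $z_1=x^2-z$ and $z_2=z$.

(a) Since $D_m$ has no root in $k$, every $y\in K$ satisfies $\ord D_m(y)\leq\min(0,\ord D_{m-1}(y))$. Suppose that $\ord z_1<0$. Then the valuation of $D_n(z_1)D_m(z_2)$ is negative, and it is strictly smaller than that of $D_{n-1}(z_1)D_{m-1}(z_2)$. This contradicts $P(x,z)\in\Oh$. So $z_1\in\Oh$, and symmetrically $z_2\in\Oh$. Finally $x^2=z_1+z_2\in\Oh$.

(b) Let $\Gamma\subseteq\mathbf P^1\times\mathbf P^1$ be the curve of bidegree $(n,m)$ given by
\[D_n(z_1)D_m(z_2)+D_{n-1}(z_1)D_{m-1}(z_2)=t.\]
Its points at infinity are $(\infty,\theta)$ with $D_m(\theta)=0$, and $(\theta,\infty)$ with $D_n(\theta)=0$. Near $(\infty,\theta)$ its equation is congruent to $D_m(z_2)=0$ modulo $1/z_1$. As $\theta$ is a simple root, $\Gamma$ is smooth at this point, with local parameter $1/z_1$. The symmetric statement holds at $(\theta,\infty)$. Hence $z_1+z_2$ has a simple pole at every point at infinity.

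If $C_t(k)$ is infinite, then $C_t$ has a geometrically integral component $C$, defined over $k$, with infinitely many $k$-points. Let $C'\subseteq\Gamma$ be the closure of its image. This curve is defined over $k$ and has a point at infinity, so it has at least five such points over $\kb$. Since $x^2=z_1+z_2$, the map $C\to C'$ has degree $2$ and the induced map of smooth projective models is ramified above all of them. By the Riemann--Hurwitz formula, $C$ has geometric genus at least $2$. This contradicts Theorem \ref{classical}(a).
\end{proof}

\begin{df}
A matrix $a\in\SL_2(K)$ is \textit{good} if $\tr a$ reduces into $\Sigma$.
\end{df}

When $\sqrt{-3}\notin k$, commutators with a good matrix detect poles.

\begin{lem}\label{elliptic}
Suppose that $\sqrt{-3}\notin k$, and let $a\in\SL_2(K)$ be good. There is a basis of $K^2$ with the following property. For $b\in\SL_2(K)$, let $\delta(b)\geq0$ be the largest order of a pole among the entries of $b$ in this basis. If $\delta(b)>0$, then $\ord\tr[a,b]=-2\delta(b)$.
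\end{lem}
\begin{proof}
The reduction of the characteristic polynomial of $a$ is irreducible over $k$, because $k$ contains no root of unity of order divisible by $3$. So $K'=K[a]$ is an unramified quadratic extension of $K$. Let $\Oh'$ be its valuation ring and $\sigma$ its nontrivial automorphism. We identify $K^2$ with $K'$ as a $K'$-module, and choose an $\Oh$-basis of $\Oh'$. Then $\mathrm M_2(\Oh)=\Oh'\oplus\Oh'\sigma$.

Write $b=\alpha+\beta\sigma$ with $\alpha,\beta\in K'$, so that $\delta(b)=-\min(\ord\alpha,\ord\beta)$. In a suitable eigenbasis of $a$ over $K'$, the matrix of $b$ is $\left(\begin{smallmatrix}\alpha&\beta\\ \sigma(\beta)&\sigma(\alpha)\end{smallmatrix}\right)$. Hence, by (\ref{betagamma}),
\[\alpha\sigma(\alpha)-\beta\sigma(\beta)=1,\qquad\tr[a,b]=2-\beta\sigma(\beta)\bigl((\tr a)^2-4\bigr).\]
If $\delta(b)>0$, the first equality gives $\ord\alpha=\ord\beta=-\delta(b)$. The second one then gives the claim, as $(\tr a)^2-4$ is a unit.
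\end{proof}

\begin{prop}\label{layer}
Let $\Theta\subseteq k$ be a finite set such that $P(2,z)\notin\Theta$ for all $z\in k$. There is a finite set $\Xi\subseteq k$ such that the following holds for all sufficiently large admissible $N$. If $a,b\in\SL_2(K)$ and $\tr W(a^N,b)$ reduces into $\Theta$, then $a$ is good and $\tr[a^N,b]$ reduces into $\Xi$. If moreover $\sqrt{-3}\notin k$, then $\tr b\in\Oh$.
\end{prop}
\begin{proof}
Let $\Xi$ be the set of all coordinates of points of $\bigcup_{t\in\Theta}C_t(k)$. It is finite by Lemma \ref{curve}(b). By Lemmas \ref{trace} and \ref{curve}(a), both $T_N(\tr a)$ and $\tr[a^N,b]$ reduce into $\Xi$. As $T_N$ is monic, $\tr a$ lies in $\Oh$. For large $N$, its residue $y$ lies in $\Lambda$ by Lemma \ref{height}. The hypothesis on $\Theta$ gives $T_N(y)\neq2$. By (\ref{admissible}), both $a$ and $a^N$ are good. For the last statement, Lemma \ref{elliptic} applied to $a^N$ gives $\delta(b)=0$.
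\end{proof}

\section{A word equation without solutions}\label{nesting}

\subsection{The relations}

Choose primes $\ell_1\equiv1\pmod8$ and $\ell_2\equiv1\pmod{\ell_1}$ which are unramified in $k$, and set
\[E=\{\ell_1,\ell_2,\ell_1\ell_2\},\qquad f(T)=\prod_{e\in E}(T^2-e).\]
No element of $E$ is a square in $k$. On the other hand, $f$ has a root in $\mathbb R$ and in every $\Z_\ell$. Indeed, $\ell_1$ is a square in $\Z_2$ and, by quadratic reciprocity, in $\Z_{\ell_2}$; the prime $\ell_2$ is a square in $\Z_{\ell_1}$; and at any other prime the three elements of $E$ cannot all be nonresidues.

Every proper normal subgroup of $\SL_2(\Q)$ is central. By Lemma \ref{law}, we can therefore write
\[g_0=\prod_{i=1}^{\mu}\eta_iL(u_0,u_0')^{\epsilon_i}\eta_i^{-1},\qquad\eta_i\in\SL_2(\Q),\quad\epsilon_i=\pm1.\]
Let $\mathcal F$ be the free group on the letters $u,u',s,s',d_1,\dots,d_4,h_1,\dots,h_\mu$, and let $Y=\SL_2^{\mu+8}$. We regard a point $\rho$ of $Y$ as a homomorphism from $\mathcal F$ to $\SL_2$, and we write $q(\rho)$ for the value of a word $q\in\mathcal F$. We set
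\[p=\prod_{i=1}^{\mu}h_iL(u,u')^{\epsilon_i}h_i^{-1}\in\mathcal F.\]

\begin{df}
Let $R_0$ be the normal closure in $\mathcal F$ of $sus^{-1}u^{-4}$ and $s'us'^{-1}u^{-225}$. Let $R_1,\dots,R_{12}$ be the normal closures of the twelve individual words $d_iud_i^{-1}u^{-e}$, where $1\leq i\leq4$ and $e\in E$. We define the normal subgroup
\[R=R_0\cdot\bigl[\cdots[[R_1,R_2],R_3],\dots,R_{12}\bigr]\]
and the regular function on $Y$
\[\Phi=\bigl((\tr p)^2-4\bigr)\prod_{i=1}^4\prod_{e\in E}\Bigl((\tr d_i)^2-\frac{(e+1)^2}{e}\Bigr).\]
\end{df}

Since $(e+1)^2/e$ is not a square in $k$, we have $\ord(y^2-(e+1)^2/e)\leq0$ for all $y\in K$. Hence
\begin{equation}\label{Phi}
\ord\Phi(\rho)\leq0\qquad\text{for every }\rho\in Y(K)\text{ such that }p(\rho)\text{ is good.}
\end{equation}

\begin{lem}\label{dense}
If $\rho\in Y(\kb)$ and $\Phi(\rho)\neq0$, then $\rho(R)$ is Zariski dense in $\SL_2$.
\end{lem}
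\begin{proof}
We denote the letters and their values by the same symbols. Since $p(\rho)\neq1$, we have $L(u,u')\neq1$. So $\rho(\mathcal F)$ is dense and $u$ is not central. The image of a normal subgroup of $\mathcal F$ then has normal Zariski closure, and is therefore central or dense.

Suppose that $\rho(R)$ is central. The commutator of two dense subgroups is dense, so $\rho(R_j)$ is central for some $j\geq1$. In $\PGL_2(\kb)$ we thus have
\[sus^{-1}=u^4,\qquad s'us'^{-1}=u^{225},\qquad d_iud_i^{-1}=u^e\]
for some $i$ and $e$. If $u$ were semisimple, the ratio $\nu$ of its eigenvalues would satisfy $\nu^4=\nu^{\pm1}$, hence $\nu^{15}=1$. The second relation would then make $u$ central. So $u$ is a nontrivial unipotent element of $\PGL_2(\kb)$. By the third relation, $d_i$ has eigenvalues $\lambda^{\pm1}$ with $\lambda^2=e$. This gives $(\tr d_i)^2=(e+1)^2/e$, contradicting $\Phi(\rho)\neq0$.
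\end{proof}

Let $Z\subseteq\BA_k^4$ be the reduced hypersurface
\begin{equation}\label{Z}
f(t_1)f(t_2)f(t_3)f(t_4)=0.
\end{equation}

\begin{lem}\label{psi}
There is a $k$-morphism $\psi\colon Z\to Y$ such that every $\rho\in\psi(Z(\kb))$ satisfies $\rho(R)=1$ and $p(\rho)=g_0$.
\end{lem}
\begin{proof}
The ring $\Q[T]/(f)$ is a product of fields, in which $T$ is a unit. So $\diag(T,T^{-1})$ is a product of elementary matrices over this ring, and it lifts to some $\Delta(T)\in\SL_2(\Q[T])$. Define $\psi$ by
\[u=u_0,\quad u'=u_0',\quad s=\diag(2,\tfrac12),\quad s'=\diag(15,\tfrac1{15}),\quad d_i=\Delta(t_i),\quad h_i=\eta_i.\]
Then $p=g_0$, and $R_0$ is killed. At a point of $Z(\kb)$ we have $t_i^2=e$ for some $i$ and $e$, and hence $d_iud_i^{-1}=u^e$. So one of $R_1,\dots,R_{12}$ is killed, and each of them contains the iterated commutator.
\end{proof}

\subsection{Excluding poles}

The next proposition shows that the traces of finitely many elements of $R$ control the poles of all the variables.

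\begin{prop}\label{bounded}
Suppose that $\sqrt{-3}\notin k$. There is a finite set $\mathcal B\subseteq R$ with the following property. If $\rho\in Y(K)$, the matrix $p(\rho)$ is good, and $\tr b(\rho)\in\Oh$ for all $b\in\mathcal B$, then $\rho$ is conjugate under $\GL_2(K)$ to a point of $Y(\Oh)$.
\end{prop}
\begin{proof}
For each letter $y$, put $\gamma_y=[p,y]$, and let $I_y\subseteq k[Y]$ be the ideal generated by the functions $\tr[\gamma_y,r]-2$ for $r\in R$. At a zero of $I_y$ in $Y(\kb)$ where $\Phi\neq0$, the value of $\gamma_y$ is central, by Lemmas \ref{dense} and \ref{commutator}. The Nullstellensatz therefore gives an identity
\begin{equation}\label{null}
\Bigl(\Phi\cdot\bigl((\tr\gamma_y)^2-4\bigr)\Bigr)^{\kappa}=\sum_{r\in\mathcal B_y}f_{y,r}\cdot\bigl(\tr[\gamma_y,r]-2\bigr),
\end{equation}
with $\kappa\geq1$, a finite set $\mathcal B_y\subseteq R$, and polynomials $f_{y,r}$ over $k$ in the matrix entries. Let $c\geq0$ be an integer bounding the degrees of all the $f_{y,r}$. We set
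\[\mathcal B=\bigl\{[\gamma_y^{\,c+2},r]\ \big|\ y\text{ is a letter and }r\in\mathcal B_y\bigr\}.\]
This set is contained in $R$, because $R$ is normal.

Let $\rho$ be as in the statement. We use the basis given by Lemma \ref{elliptic} for $a=p(\rho)$, and evaluate everything at $\rho$. Let $y$ be a letter for which $\delta=\delta(y)$ is maximal, and suppose that $\delta>0$. Then $\ord\tr\gamma_y=-2\delta$. By (\ref{Phi}), the left side of (\ref{null}) has valuation at most $0$. Since $\ord f_{y,r}\geq-c\delta$, some $r\in\mathcal B_y$ satisfies $\ord(\tr[\gamma_y,r]-2)\leq c\delta$. The polynomial $S_{c+2}$ is monic of degree $c+1$, so (\ref{powercomm}) gives
\[\ord\bigl(\tr[\gamma_y^{\,c+2},r]-2\bigr)\leq-4(c+1)\delta+c\delta<0.\]
This contradicts the hypothesis on $\mathcal B$. Hence $\delta=0$.
\end{proof}

\subsection{Combining the relations into one word}

\begin{thm}\label{inner}
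There is a word $w_0\in\mathcal F$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the morphism $w_0\circ\psi\colon Z\to\SL_2$ is constant with value $g_0$;
\item $w_0(\rho)$ is not good for any $\rho\in Y(k)$;
\item if $\sqrt{-3}\notin k$, then $w_0(\rho)$ is not good for any $\rho\in Y(K)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{choice}, we can apply Proposition \ref{layer} with $\Theta=\Sigma$. We fix the resulting set $\Xi$ and a sufficiently large admissible $N$. Given $b_0,b_1,\ldots\in R$, we define words
\[p_0=p,\qquad p_{j+1}=W(p_j^N,b_j),\]
and a decreasing sequence of Zariski closed sets
\[Y_j=\bigl\{\rho\in Y(\kb)\ \big|\ \tr p_i(\rho)\in\Sigma\text{ for }i\leq j,\ \ \tr[p_i^N,b_i](\rho)\in\Xi\text{ for }i<j\bigr\}.\]
Note that $Y_j$ depends only on $b_0,\dots,b_{j-1}$.

We choose the $b_j$ successively. If $\sqrt{-3}\notin k$, we begin by listing the elements of the set $\mathcal B$ from Proposition \ref{bounded}. After that, suppose that $Y_j$ contains a point $\rho$ with $\Phi(\rho)\neq0$. The matrix $p_j(\rho)^N$ is not central by (\ref{admissible}), and $\rho(R)$ is dense by Lemma \ref{dense}. By Lemma \ref{commutator}, we can choose $b_j\in R$ with $\tr[p_j^N,b_j](\rho)\notin\Xi$. Then $Y_{j+1}\subsetneq Y_j$. As the Zariski topology is noetherian, this process ends at an index $l$ such that $\Phi$ vanishes on $Y_l$. We set $w_0=p_l$.

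Statement (a) holds on $Z(\kb)$ by Lemma \ref{psi}, (\ref{admissible}) and (\ref{fixed}). This suffices since $Z$ is reduced.

Suppose now that $\rho\in Y(K)$ and that $w_0(\rho)$ is good. We apply Proposition \ref{layer} successively for $j=l-1,\dots,0$. It shows that all the $p_j(\rho)$ are good, and that all the $\tr[p_j^N,b_j](\rho)$ reduce into $\Xi$. If $\rho\in Y(k)$, this means that $\rho\in Y_l$. So $\Phi(\rho)=0$, contradicting (\ref{Phi}). This proves (b).

If $\sqrt{-3}\notin k$, Proposition \ref{layer} also gives $\tr b_j(\rho)\in\Oh$ for all $j$. By Proposition \ref{bounded}, we may conjugate $\rho$ into $Y(\Oh)$. Its reduction is then a point of $Y(k)$ at which $w_0$ is good, contradicting (b). This proves (c).
\end{proof}

\section{Word varieties with nonempty \'etale Brauer--Manin set}\label{examples}

\subsection{Adelic points coming from $Z$}

The following proposition is a higher-dimensional variant of the construction in \cite{HS}.

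\begin{prop}\label{unobstructed}
If a smooth $k$-variety $X$ admits a $k$-morphism $Z\to X$, then $X(\A_k)^{\etbr}\neq\emptyset$.
\end{prop}
\begin{proof}
For each place $v$, choose a root $\theta_v\in k_v$ of $f$. It is integral when $v$ is finite, so the points $(\theta_v,0,0,0)$ form an adelic point of $Z$. We show that its image lies in $X(\A_k)^{\etbr}$.

By (\ref{Z}), the space $Z(\C)$ is the union of four families of six parallel affine hyperplanes. All nonempty intersections of these hyperplanes are contractible, and a set of them has a common point exactly when it contains at most one member of each family. By the nerve theorem, $Z(\C)$ is homotopy equivalent to the join of four sets of six points, hence to a wedge of $3$-spheres. The comparison theorems \cite[XII]{SGA1} and \cite[XVI]{SGA4} show that $Z_{\kb}$ is connected and simply connected, and that $\Ho^1(Z_{\kb},\mu_j)=\Ho^2(Z_{\kb},\mu_j)=0$ for all $j\geq1$.

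This has two consequences. First, $\pi_1(Z)=\mathrm{Gal}(\kb/k)$, so every $Z$-torsor under a finite $k$-group comes from $k$. Second, the Hochschild--Serre spectral sequence gives $\Ho^2(Z,\mu_j)=\Ho^2(k,\mu_j)$. By the Kummer sequence, every torsion element of $\br Z$ comes from $\br k$.

Let $X'\to X$ be a torsor under a finite $k$-group. By the first consequence, the morphism $Z\to X$ lifts to a twist $X''$ of $X'$. The group $\br X''$ is torsion since $X''$ is smooth, so its elements become constant on $Z$. By global reciprocity, $Z(\A_k)$ maps into $X''(\A_k)^{\br}$.
\end{proof}

\subsection{Smoothness and irreducibility}

The variety $w_0=g_0$ has no $k$-point and receives a morphism from $Z$, but it may be singular or reducible. To correct this, we apply $W$ once more.

For $t\in\kb$, let $B_t\subseteq\kb$ be the set of traces of the noncentral matrices $a\in\SL_2(\kb)$ for which $t$ is a critical value of the function $b\mapsto\tr W(a,b)$. Recall that a regular function on a smooth variety in characteristic $0$ has finitely many critical values.

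\begin{lem}\label{target}
There are infinitely many $t\in k\setminus\{\pm2\}$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $t=\tr W(g_0,b_*)$ for some $b_*\in\SL_2(k)$, and $P(2,z)\neq t$ for all $z\in k$;
\item $t$ is not a critical value of $\tr W\colon\SL_2^2\to\BA^1$;
\item $P-t$ is irreducible over $\kb$;
\item $B_t$ is finite and contains no torsion trace.
\end{enumerate}
\end{lem}
\begin{proof}
Consider $P(2,z)-\tr W(g_0,b)$ as a polynomial in $z$ over the normal ring $k[\SL_2]$. It is monic up to sign, so a root in $k(\SL_2)$ would be a regular function. Evaluating at $b=1$ and using (\ref{fixed}), we would get $z\in k$ with $P(2,z)=-1$, contrary to Lemma \ref{choice}. The function $b\mapsto\tr W(g_0,b)$ is nonconstant by Lemmas \ref{commutator} and \ref{trace}. So Theorem \ref{classical}(b) gives infinitely many $t$ satisfying (a).

It remains to see that each of the other conditions excludes only finitely many $t\in k$. This is clear for (b). For (c), the leading coefficient of $P$ as a polynomial in $x$ is $D_m(z)$, which is squarefree and nonconstant. Hence $P$ is not a composite, and Theorem \ref{classical}(c) applies.

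For (d), note that all noncentral matrices of a given trace are conjugate over $\kb$. So each $x\in\kb$ belongs to $B_t$ for only finitely many $t$. The constructible set $\{(x,t)\mid x\in B_t\}$ is therefore contained in the zero set of a nonzero polynomial $Q(x,t)$ over $\kb$. We discard the finitely many $t\in k$ for which $Q(x,t)$ vanishes identically in $x$. For the other $t\in k$, the set $B_t$ is finite, and the degrees of its elements over $\Q$ are bounded independently of $t$. There are only finitely many torsion traces of bounded degree, and each of them excludes finitely many $t$.
\end{proof}

We fix $t$ and $b_*$ as in Lemma \ref{target}, and a new letter $b$. For an admissible integer $N$, we set
\begin{equation}\label{final}
g=W(g_0,b_*),\qquad w=W(w_0^N,b).
\end{equation}

\begin{prop}\label{smooth}
For all sufficiently large admissible $N$, the variety $X_{w,g}$ is smooth and geometrically integral.
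\end{prop}
\begin{proof}
We work over $\kb$. Let $H\subseteq Y\times\SL_2$ be the hypersurface $\tr w=t$. Since $t\neq\pm2$, the matrices of trace $t$ form the conjugacy class of $g$, and the centralizer of $g$ is a torus. The conjugation map $\SL_2\times X_{w,g}\to H$ is a torsor under this torus. So it suffices to show that $H$ is smooth and irreducible.

Put $\varphi=T_N(\tr w_0)\colon Y\to\BA^1$. This function is nonconstant, since it equals $2$ at the trivial homomorphism and $-1$ on $\psi(Z)$. Its critical values are among $\pm2$ and the numbers $T_N(y)$, where $y$ runs over the finitely many critical values of $\tr w_0$. If $N$ is large and $T_N(y)\in B_t$, then $y$ is a torsion trace by Lemma \ref{height}, and so is $T_N(y)$. By Lemma \ref{target}(d), we conclude that for large $N$
\begin{equation}\label{disjoint}
\text{no critical value of }\varphi\text{ lies in }B_t.
\end{equation}

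We first prove smoothness. Let $(\rho,b)\in H$ and $a=w_0(\rho)^N$. The matrix $a$ is not central, since $W(\pm1,b)=1$. Suppose that the differential of $\tr w$ vanishes at $(\rho,b)$. Then the partial differential of $\tr W$ with respect to $b$ vanishes at $(a,b)$, so $\varphi(\rho)=\tr a\in B_t$. As $\tr W$ is invariant under simultaneous conjugation, its partial differential with respect to $a$ vanishes on the tangent space of the conjugacy class of $a$. That tangent space is the kernel of $d(\tr a)$. Hence $d(\tr W)$ is a multiple of $d(\tr a)$ at $(a,b)$, and it is a nonzero multiple by Lemma \ref{target}(b). By the chain rule, $\rho$ is a critical point of $\varphi$. This contradicts (\ref{disjoint}).

Next we show that $P(\varphi,z)-t$ is irreducible in $\kb(Y)[z]$. It is irreducible over $\kb(\varphi)$ by Lemma \ref{target}(c). Let $F_1$ be its splitting field over $\kb(\varphi)$. If $\partial P/\partial z$ vanishes at a point $(x,z)$ of $C_t$, then $x\in B_t$ by Lemmas \ref{commutator} and \ref{trace}. So $F_1$ is unramified over $\BA^1\setminus B_t$.

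Let $F_2$ be the algebraic closure of $\kb(\varphi)$ in $\kb(Y)$, and let $V$ be the normalization of $\BA^1$ in $F_2$. Since $Y$ is normal, $\varphi$ factors through $V$. The variety $Y$ is rational and has no nonconstant units. It follows that $V\simeq\BA^1$ and that $Y\to V$ is surjective. Every branch point of $V\to\BA^1$ is therefore a critical value of $\varphi$, and so $F_2$ is unramified over $B_t$ by (\ref{disjoint}). Thus $F_1\cap F_2$ is unramified over all of $\BA^1$, and it equals $\kb(\varphi)$. As $F_1$ is Galois, it is linearly disjoint from $F_2$. Our polynomial is then irreducible over $F_2$, and hence over $\kb(Y)$.

Finally, consider the projection $H\to Y$. Its fibres have dimension at most $2$, by Lemmas \ref{commutator} and \ref{trace}. So every component of the hypersurface $H$ dominates $Y$. Over an algebraic closure of $\kb(Y)$, the generic fibre is the disjoint union of the surfaces $\tr[a,b]=z$, where $z$ runs over the roots of $P(\varphi,z)-t$. We diagonalize $a$ and use (\ref{betagamma}). Each of these surfaces has equations
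\[\beta\gamma=c_z,\qquad\alpha\delta=1+c_z,\qquad\text{where }c_z=\frac{2-z}{\varphi^2-4}.\]
We have $c_z\neq0,-1$ because $z\notin\kb(Y)$, so the surface is isomorphic to $\mathbb G_m^2$. The absolute Galois group of $\kb(Y)$ permutes these surfaces transitively. Hence the generic fibre is irreducible, and so is $H$.
\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{main}
Let $w$ and $g$ be as in \textup{(\ref{final})}, with $N$ admissible and sufficiently large, and let $X=X_{w,g}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The variety $X$ is smooth and geometrically integral, $X(k)=\emptyset$, and $X(\A_k)^{\etbr}\neq\emptyset$.
\item If $\sqrt{-3}\notin k$, then $X(K)=\emptyset$, and every smooth projective compactification $X^c$ of $X$ satisfies $X^c(k)=\emptyset$ and $X^c(\A_k)^{\etbr}\neq\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
The geometric statement is Proposition \ref{smooth}. By Theorem \ref{inner}(a) and (\ref{admissible}), the pair $(\psi,b_*)$ is a morphism $Z\to X$. By Proposition \ref{unobstructed}, the \'etale Brauer--Manin sets of $X$ and of every $X^c$ are nonempty.

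By Lemma \ref{target}(a), we can apply Proposition \ref{layer} with $\Theta=\{t\}$. It shows that $w_0(\rho)$ is good for every $(\rho,b)\in X(K)$. Theorem \ref{inner}(b) then gives $X(k)=\emptyset$, and Theorem \ref{inner}(c) gives $X(K)=\emptyset$ when $\sqrt{-3}\notin k$.

If $X^c$ had a $k$-point, then $X^c(K)$ would be Zariski dense in $X^c$, by the implicit function theorem over the complete field $K$. In particular, $X(K)$ would be nonempty. This proves (b).
\end{proof}

Lemma \ref{target} provides infinitely many values of $t=\tr g$, so Theorems \ref{introA} and \ref{introB} follow. For weak approximation on $X^c$, no condition on $k$ is needed.

\begin{cor}
For every number field $k$, and for $X$ as in Theorem \ref{main}, the set $X^c(k)$ is not dense in $X^c(\A_k)^{\etbr}$ for any smooth projective compactification $X^c$.
\end{cor}
\begin{proof}
Fix a place $v$. The adelic points of $X^c$ whose component at $v$ lies in $X(k_v)$ form an open set. By Theorem \ref{main}(a), this set meets $X^c(\A_k)^{\etbr}$ and contains no rational point.
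\end{proof}

\section{Limits of the construction}\label{limits}

The hypothesis $\sqrt{-3}\notin k$ enters only through Lemma \ref{elliptic}. If $\sqrt{-3}\in k$, then $g_0$ is diagonalizable over $k$, and it commutes with matrices in $\SL_2(K)$ whose traces have poles of arbitrary order. In that case our argument does not exclude rational points on $X^c\setminus X$, and we do not know whether Theorem \ref{introB} remains true.

Our words are not explicit: their exponents depend on the finite sets $C_t(k)$, and the elements $b_j$ are found by noetherian induction. They also involve more than two letters. It would be interesting to know whether the Brauer--Manin obstruction can be insufficient for a word in two letters, or for a word equation in a simple group of higher rank.

\end{document}
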